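# Involutions are determined by their tangent cones: a proof of Panov's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panov conjectured that the Schubert varieties of distinct involutions have distinct tangent cones at the identity. We prove this for all semisimple groups and all Kac–Moody groups. In fact, the torus character of the cone distinguishes an involution from every other element of the Weyl group. For semisimple groups, and in affine types A and C, the reduced cone does so too. We also disprove the Eliseev–Panov conjugacy conjecture and the main conjecture of Fuchs, Kirillov, Morier-Genoud and Ovsienko on coinciding tangent cones.

## 1. Introduction

Let $G$ be a simply connected complex semisimple group or, more generally, a Kac–Moody group in the sense of [Ku2]. Fix a maximal torus and a Borel subgroup $T\subset B$. Let $W$ be the Weyl group, $\Phi$ the root system and $U^-$ the opposite unipotent subgroup.

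For $v\in W$, let $C_v$ be the tangent cone of $X_v=\overline{BvB/B}$ at $eB$. It is a $B$-stable subscheme of the tangent space, of dimension $\ell(v)$. We write $|C_v|$ for the reduced cone and $H_v$ for the $T$-character of $\mathbb C[C_v]$. An *involution* is an element $r\in W$ with $r^2=e$.

Different elements can have the same cone. For example, $C_v=C_{v^{-1}}$, and in type A all Coxeter elements share one cone. On the basis of the computations in [EP], Panov made the following conjecture (see [EI] and [BI, Conjecture 1.1]).

**Conjecture (Panov).** If $r\ne r'$ are involutions, then $C_r\neq C_{r'}$.

### Previous results

| Type | Distinct as schemes | Distinct as reduced cones |
|---|---|---|
| $A_n$ | [EI] | [BIS] |
| $B_n$ | [BIS] | |
| $C_n$ | [BIS] | [BIS] |
| $D_n$ | "basic" involutions only [IS1] | "basic" involutions only [IS1] |
| $E_6,E_7,E_8$ | "good pairs" only [IS2] | |
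| $F_4,G_2$ | [EI] | |
| $\widetilde A_n$ | [BI] | [BI] |

The most recent of these papers, by Bondar and Ignatev (August 2026), still records only the partial results in types D and E.

### New results

For an involution $r$, let $S_r$ be the identity component of the fixed group $T^r$. Fix a cocharacter $\eta$ of $T$ that is positive on all simple roots. Then $\chi_r=\eta+r\eta$ is a cocharacter of $S_r$.

**Theorem 1.** *Let $G$ be any semisimple or Kac–Moody group, $r$ an involution, and $v\in W$ arbitrary. The rational function $H_v/H_r$ restricts to a rational function on $S_r$, and*
$$
\lim_{z\to0}\ \bigl(H_v/H_r\bigr)\big|_{S_r}\bigl(\chi_r(z)\bigr)=
\begin{cases}1&\text{if } r\le v,\\ 0&\text{otherwise.}\end{cases}
$$
*If $H_v=H_r$, then $v=r$. In particular, Panov's conjecture holds in every type.*

The proof also shows that the Kostant–Kumar polynomials of involutions are linearly independent. These are the invariants used in [EI, BIS, IS1, IS2].

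The character $H_v$ depends on the scheme structure, so the reduced cone needs a separate argument. In Section 2 we attach to $r$ an explicit sum $\xi_r$ of negative root vectors, which we also regard as a vector in $\mathfrak g/\mathfrak b$.

**Theorem 2.** *Let $G$ be semisimple, or the affine Kac–Moody group associated with the loop group of $SL_n$ or $Sp_{2n}$. For an involution $r$ and any $v\in W$,*
$$
r\le v\iff \xi_r\in |C_v|\iff |C_r|\subseteq|C_v| .
$$
*In particular, $|C_v|=|C_r|$ implies $v=r$.*

Two further conjectures concern arbitrary elements with equal cones.

* Eliseev and Panov conjectured that such elements are conjugate in $W$ [EP, Conjecture 1.1].
* Fuchs, Kirillov, Morier-Genoud and Ovsienko conjectured that, in type A, they have the same number of pillar entries, and that these entries agree up to transposition [FKMO, §2.5].

**Theorem 3.** *Both conjectures are false.*

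1. *The permutations $456312$ and $465213$ have the same tangent cone, but have three and two pillar entries respectively.*
2. *The permutations $47658321$ and $48763215$ have the same tangent cone, but are not conjugate.*

We do not settle the reduced statement for the remaining infinite types.

### Method

The K-theoretic form of Theorem 1 draws on an idea of Graham and Kreiman [GK], who used it to compute tangent spaces. A localized class in equivariant K-theory encodes the character of the tangent cone. A suitably extremal coefficient of that character equals $0$ or $1$, and records a single Bruhat inequality.

We prove Theorem 1 by restricting to $S_r$. On that subtorus the localizations at $e$ and at $r$ agree. The extremal coefficient is then the constant term of the Hilbert series of the Kazhdan–Lusztig variety at $r$.

For Theorem 2, the use of sums of orthogonal root vectors as points of $C_r$ comes from [BIS, IS1]. The new step is to conjugate $r$ upward until the inequality $r\le v$ is detected by a single semi-invariant. We evaluate that semi-invariant using theorems of Joseph, Kostant and Lusztig.

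## 2. Involutions and cascades

Let $\Psi$ be a finite root system with a chosen positive system. Its *Kostant cascade* is defined recursively by $K(\emptyset)=\emptyset$ and
$$K(\Psi)=\{\theta\}\cup K(\Psi\cap\theta^\perp),$$
where $\theta$ is the highest root of an irreducible component. The result does not depend on the choices. It consists of strongly orthogonal positive roots, and the product of their reflections is the longest element of the Weyl group of $\Psi$ [Ko].

For an involution $r$, put $\Phi_r=\{\beta\in\Phi: r\beta=-\beta\}$. By [R], $r$ is conjugate to the longest element of a finite standard parabolic subgroup whose longest element acts as $-1$ on its roots. Hence $\Phi_r$ is a finite system of real roots. Its longest element, for the positive system $\Phi_r^+=\Phi_r\cap\Phi^+$, is $r$.

Choose nonzero vectors $f_\beta\in\mathfrak g_{-\beta}$ and set
$$
K_r=K(\Phi_r),\qquad \xi_r=\sum_{\beta\in K_r}f_\beta,\qquad h_r=\sum_{\beta\in K_r}\beta^\vee .
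$$
Then $r=\prod_{\beta\in K_r}s_\beta$, and the root $SL_2$-subgroups of the roots in $K_r$ commute with each other. Since $K_r$ is linearly independent, different choices of the $f_\beta$ give $T$-conjugate vectors $\xi_r$.

For a dominant weight $\lambda$, let $V(\lambda)$ be the integrable highest weight module, with highest weight vector $v_\lambda$.

**Lemma 4.** *Let $r$ be an involution.*

1. *For $\varepsilon\neq0$ we have $\exp(\varepsilon\xi_r)\in BrB$. Hence $\xi_r\in|C_r|$.*
2. *The component of weight $r\lambda$ in $\exp(\varepsilon\xi_r)v_\lambda$ is $\varepsilon^{\langle\lambda,h_r\rangle}$ times a fixed nonzero vector.*

*Proof.* We have $\exp(\varepsilon\xi_r)=\prod_\beta\exp(\varepsilon f_\beta)$. Each factor lies in the open Bruhat cell of its $SL_2$. These subgroups commute, which gives (1).

Put $m_\beta=\langle\lambda,\beta^\vee\rangle\ge0$. Then $\lambda-r\lambda=\sum_{\beta\in K_r} m_\beta\beta$. By linear independence of $K_r$, the component in (2) is
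$$\varepsilon^{\sum m_\beta}\prod_{\beta\in K_r}\frac{f_\beta^{m_\beta}}{m_\beta!}\,v_\lambda .$$
The vector multiplying $\varepsilon^{\sum m_\beta}$ is nonzero, because $v_\lambda$ is a highest weight vector of weight $(m_\beta)$ for the product of the $SL_2$'s. ∎

## 3. Proof of Theorem 1

For $x\le v$, let $H_{x,v}$ be the character of the coordinate ring of the tangent cone of $X_v$ at $xB$. Equivalently, it is the character of the coordinate ring of the affine neighbourhood $X_v\cap xU^-B/B$. Put $H_{x,v}=0$ if $x\not\le v$. Thus $H_v=H_{e,v}$.

We use two standard facts.

**Kumar's formula** ([Ku1, Theorem 2.2], [Ku2, §12.1]). The $H_{x,v}$ are the rational functions determined by $H_{x,e}=\delta_{x,e}$ and
$$
H_{x,vs}=\frac{H_{x,v}+H_{xs,v}}{1-e^{x\alpha}}\qquad(s=s_\alpha\text{ simple},\ vs>v). \tag{1}
$$
In particular,
$$
H_{v,v}=\prod_{\beta>0,\ v^{-1}\beta<0}(1-e^{-\beta})^{-1}. \tag{2}
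$$

**The slice decomposition** ([KL, Lemma A.4], [Ku2, §7.3]). Let $N_{x,v}=X_v\cap U^-xB/B$ be the Kazhdan–Lusztig variety. For $x\le v$ it is a closed subvariety of $X_v\cap xU^-B/B$ of dimension $\ell(v)-\ell(x)$. This neighbourhood is $T$-equivariantly isomorphic to $(BxB/B)\times N_{x,v}$. Hence
$$
H_{x,v}=H_{x,x}\cdot\operatorname{ch}\mathbb C[N_{x,v}]. \tag{3}
$$

Fix an involution $r$, and let $(\mathcal O,\mathfrak m)$ be the local ring of $T$ at the generic point of $S_r$. It is regular, hence factorial.

A root is trivial on $S_r$ exactly when it lies in $\Phi_r$. So $1-e^\gamma$ is a unit of $\mathcal O$ for every real root $\gamma\notin\Phi_r$. The elements $p_\beta=1-e^\beta$, for $\beta\in\Phi_r^+$, lie in $\mathfrak m$ and have nonzero, pairwise non-proportional differentials. They are therefore pairwise non-associate primes. By (1), they are the only primes of $\mathcal O$ along which $H_{x,v}$ can have a pole.

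The next lemma is the usual residue condition in the nil-Hecke ring. We include its proof.

**Lemma 5.** *Let $\beta\in\Phi_r^+$ and $x,v\in W$. Along $p_\beta$, the function $H_{x,v}$ has at most a simple pole, and $H_{x,v}+H_{s_\beta x,v}$ is regular.*

*Proof.* We induct on $\ell(v)$. The case $v=e$ is clear. Suppose $vs>v$, with $s=s_\alpha$, and put
$$A=H_{x,v}+H_{xs,v},\qquad A'=H_{s_\beta x,v}+H_{s_\beta xs,v}.$$

Suppose $x\alpha\ne\pm\beta$. Then $u=1-e^{x\alpha}$ and $u'=1-e^{s_\beta x\alpha}$ are units along $p_\beta$, and $u\equiv u' \pmod{p_\beta}$. By induction, $A$ and $A'$ have at most simple poles and $A+A'$ is regular. Hence $A/u$ has at most a simple pole and $A/u+A'/u'$ is regular. By (1), this is the claim for $vs$.

Suppose $x\alpha=\pm\beta$. Then $xs=s_\beta x$, so $A=A'$ is regular by induction. Thus $H_{x,vs}$ has at most a simple pole, and
$$
H_{x,vs}+H_{s_\beta x,vs}=A\Bigl(\frac1{1-e^{\beta}}+\frac1{1-e^{-\beta}}\Bigr)=A .\qquad∎
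$$

### Moving from $e$ to $r$

Put
$$g_{x,v}=H_{x,v}\prod_{\beta\in\Phi_r^+}p_\beta.$$
By Lemma 5, $g_{x,v}\in\mathcal O$, and
$$g_{x,v}+g_{s_\beta x,v}\in p_\beta\mathcal O\subseteq\mathfrak m\qquad(\beta\in\Phi_r^+).$$
The involution $r$ is a product of $k=|K_r|$ such reflections. Therefore, for every $v$,
$$
g_{e,v}\equiv(-1)^k g_{r,v}\pmod{\mathfrak m}. \tag{4}
$$

Every root of $\Phi_r^+$ is an inversion of $r$. So (2) shows that $g_{r,r}$ is a unit, and by (4) so is $g_{e,r}$. Hence $H_v/H_r=g_{e,v}/g_{e,r}$ lies in $\mathcal O$, and
$$
\frac{H_v}{H_r}\bigg|_{S_r}=\frac{H_{r,v}}{H_{r,r}}\bigg|_{S_r}. \tag{5}
$$
The right side is zero if $r\not\le v$. If $r\le v$, then by (3) it is the restriction of $\operatorname{ch}\mathbb C[N_{r,v}]$.

### The extremal coefficient

Assume $r\le v$. As $z\to\infty$, the cocharacter $\eta(z)$ contracts $U^-rB/B$ to $rB$, and $(r\eta)(z)$ contracts $rU^-B/B$ to $rB$. Both sets contain $N_{r,v}$. So every weight of the maximal ideal of $rB$ in $\mathbb C[N_{r,v}]$ is positive on both $\eta$ and $r\eta$, and hence on $\chi_r$.

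Thus $\chi_r$ gives $\mathbb C[N_{r,v}]$ a nonnegative grading whose degree zero part is $\mathbb C$. The character of this ring is a Laurent polynomial divided by $\prod_i(1-e^{\mu_i})$, where the $\mu_i$ are the weights of homogeneous generators of the maximal ideal. It can therefore be specialized along $\chi_r$, and (5) gives
$$
\bigl(H_v/H_r\bigr)\big|_{S_r}\bigl(\chi_r(z)\bigr)=\sum_{d\ge0}\dim\mathbb C[N_{r,v}]_d\,z^d=1+O(z). \tag{6}
$$
This proves the limit formula.

If $H_v=H_r$, the limit is $1$, so $r\le v$. The series (6) is then exactly $1$, so $N_{r,v}$ is a point and $v=r$. ∎

### Kostant–Kumar polynomials

Define $c_{x,v}$ by recursion (1), with $1-e^{x\alpha}$ replaced by $x\alpha$. For semisimple $G$, the Kostant–Kumar polynomial of $v$ is $\pm c_{e,v}\prod_{\beta>0}\beta$.

**Corollary 6.** *The functions $c_{e,r}$, for $r$ an involution, are linearly independent over $\mathbb C$. If $c_{e,v}$ is a nonzero scalar multiple of $c_{e,r}$, then $v=r$.*

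*Proof.* Repeat the proof of (5) at the generic point of $\mathfrak t^r\subset\mathfrak t$, with $p_\beta=\beta$. The only change is that the last sum in Lemma 5 becomes $0$. We find that $c_{e,r}\ne0$, that $c_{e,v}/c_{e,r}$ restricts to $\mathfrak t^r$, and that the restriction vanishes unless $r\le v$.

Given a nontrivial linear relation, choose a Bruhat-maximal involution $r$ with nonzero coefficient. Dividing by $c_{e,r}$ and restricting to $\mathfrak t^r$ gives a contradiction.

For the second claim, the restriction is nonzero, so $r\le v$. Since $c_{e,v}$ is homogeneous of degree $-\ell(v)$, we also have $\ell(v)=\ell(r)$. ∎

## 4. Proof of Theorem 2

If $r\le v$, then $X_r\subseteq X_v$, so $|C_r|\subseteq|C_v|$. That inclusion gives $\xi_r\in|C_v|$ by Lemma 4. It remains to prove
$$
\xi_r\in|C_v|\ \Longrightarrow\ r\le v. \tag{7}
$$
The last assertion of the theorem then follows by comparing dimensions.

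### 4.1. The semisimple case

We use two published results.

**(JK)** (Joseph [J], Kostant [Ko].) The $B$-orbit of $\sum_{\beta\in K(\Phi)}f_\beta$ is open in $\mathfrak g/\mathfrak b\cong\mathfrak n^*$.

This vector is $\xi_{w_0}$. Indeed, $K(\Phi)\subseteq\Phi_{w_0}$, and at each step of the recursion the chosen highest root is still a highest root after intersecting with $\Phi_{w_0}$.

**(L)** (Lusztig [L, Theorem 0.2 and §1.8], where $h_w$ is denoted $r_w$.) Let $w$ be an involution and $s=s_\alpha$ a simple reflection. If $sw\ne ws$, then $h_{sws}=s(h_w)$. If $sw=ws$, then $h_{sw}-h_w\in\mathbb Z\alpha^\vee$.

We also need an elementary remark. If $w$ is an involution and $s=s_\alpha$ is simple, then
$$
w\alpha>0\ \text{ and }\ w\alpha\ne\alpha\quad\Longrightarrow\quad \ell(sws)=\ell(w)+2. \tag{8}
$$
Indeed, $ws>w$, and $(ws)^{-1}\alpha=sw\alpha>0$.

For a nonzero regular function $F$ on $G$, let $\operatorname{in}F$ be the lowest homogeneous term of $F\circ\exp$, and let $\operatorname{ord}F$ be its degree. Then $(\operatorname{in}F)(\xi)\neq0$ exactly when $F(\exp\varepsilon\xi)$ has order $\operatorname{ord}F$ in $\varepsilon$.

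Let $Y_v=\overline{BvB}\subseteq G$, and let $\widetilde C_v\subseteq\mathfrak g$ be its reduced tangent cone at $1$. This is the common zero set of the forms $\operatorname{in}F$ with $F|_{Y_v}=0$. Near $1$ we have $Y_v\cong(Y_v\cap U^-)\times B$. So $\widetilde C_v$ is the preimage of $|C_v|$ under $\mathfrak g\to\mathfrak g/\mathfrak b$.

**Proposition 7.** *Implication (7) holds if every simple root $\alpha$ satisfies $r\alpha<0$ or $r\alpha=\alpha$.*

*Proof.* Let $J$ be the set of simple roots fixed by $r$. Let $\lambda$ be the sum of the fundamental weights of the simple roots outside $J$. Its stabilizer is $W_J$.

For every simple $\alpha$ we have $\langle r\lambda,\alpha^\vee\rangle=\langle\lambda,r\alpha^\vee\rangle\le0$. Hence $r\lambda=w_0\lambda$ and $rW_J=w_0W_J$. Since $r\alpha>0$ for $\alpha\in J$, the element $r$ is the minimum of this coset.

*Step 1: $\langle\lambda,h_r\rangle=\langle\lambda,h_{w_0}\rangle$.*

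The element $r$ commutes with $W_J$. Let $w\neq w_0$ be an involution in $rW_J$. Choose $\alpha\in J$ with $w\alpha>0$, and put $s=s_\alpha$. Set $w'=sw$ if $sw=ws$, and $w'=sws$ otherwise.

Then $w'$ is an involution in $rW_J$, and it is longer than $w$ (by (8) in the second case). By (L), $h_{w'}-h_w\in\mathbb Z\alpha^\vee$, so $\langle\lambda,h_{w'}\rangle=\langle\lambda,h_w\rangle$. Starting from $r$ and repeating, we reach $w_0$.

*Step 2: a semi-invariant that does not vanish at $\xi_r$.*

Let $\Delta(g)$ be the coefficient of the lowest weight vector in $gv_\lambda$. For $b,b'\in B$,
$$\Delta(bgb')=e^{w_0\lambda}(b)\,e^{\lambda}(b')\,\Delta(g).$$
Using the coordinates $U^-\times B$, we see that $\operatorname{in}\Delta$ factors through $\mathfrak g/\mathfrak b$. Taking $b'=b^{-1}$ shows that it is a $B$-semi-invariant.

A nonzero semi-invariant has no zero on an open orbit. So (JK) gives $(\operatorname{in}\Delta)(\xi_{w_0})\ne0$. By Lemma 4(2) for $w_0$,
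$$\operatorname{ord}\Delta=\langle\lambda,h_{w_0}\rangle .$$
Since $r\lambda=w_0\lambda$, Lemma 4(2) for $r$ shows that $\Delta(\exp\varepsilon\xi_r)$ has order $\langle\lambda,h_r\rangle$. By Step 1 this equals $\operatorname{ord}\Delta$. Hence $(\operatorname{in}\Delta)(\xi_r)\neq0$.

*Step 3: conclusion.*

Suppose $\xi_r\in\widetilde C_v$. By Step 2, $\Delta$ does not vanish identically on $Y_v$, so it is nonzero on $ByB$ for some $y\le v$. The transformation rule for $\Delta$ forces $y\lambda=w_0\lambda$. Thus $y\in rW_J$, and $r\le y\le v$. ∎

**Proof of (7).** We use descending induction on $\ell(r)$, for all $v$ at once. By Proposition 7, which includes the case $r=w_0$, we may assume that some simple root $\alpha$ has $r\alpha>0$ and $r\alpha\neq\alpha$. Put $s=s_\alpha$ and $r'=srs$. By (8), $\ell(r')=\ell(r)+2$.

Since $\alpha\notin\Phi_r$, the reflection $s$ maps $\Phi_r^+$ onto $\Phi_{r'}^+$, and hence $K_r$ onto $K_{r'}$. So for a representative $\dot s\in G$, the vector $\operatorname{Ad}(\dot s)\xi_r$ is $T$-conjugate to $\xi_{r'}$.

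Let $P_s=B\cup BsB$. Then $P_sY_vP_s=Y_{v'}$, where $v'$ is the Demazure product of $s,v,s$. Since $\dot sY_v\dot s^{-1}\subseteq Y_{v'}$, we have
$$\operatorname{Ad}(\dot s)\,\widetilde C_v\subseteq\widetilde C_{v'}.$$

Now assume $\xi_r\in\widetilde C_v$. Then $\xi_{r'}\in\widetilde C_{v'}$, so $r'\le v'$ by induction. Thus $Br'B\subseteq P_sY_vP_s$. By the multiplication rule for Bruhat cells, $r'=ayb$ for some $y\le v$ and $a,b\in\{e,s\}$.

It follows that $y\in\{r,sr,rs,srs\}$. All four elements are $\ge r$, so $r\le v$. ∎

### 4.2. The affine types A and C

Here a degree count suffices. We first check that
$$
\langle\gamma,h_r\rangle\le2\qquad\text{for every root }\gamma. \tag{9}
$$

By [R], $\Phi_r$ is conjugate to the root system of a proper subdiagram whose longest element acts as $-1$. In affine type A, every component of such a subdiagram has type $A_1$. In affine type C, the components containing an end node have type C, and the others have type $A_1$.

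In the standard coordinates, the finite parts of different components involve disjoint sets of coordinates. The group $W$ acts on finite parts by signed permutations, and a cascade of type C consists of long roots. So the finite parts of the coroots of $K_r$ have the form $\pm e_i$ or $\pm e_i\pm e_j$, with disjoint supports. The finite part of $h_r$ therefore has all its coordinates in $\{0,\pm1\}$. This gives (9).

Take a regular dominant weight $\lambda$ and put $d=\langle\lambda,h_r\rangle$. Write $u\in U^-$ as $\exp Y$, with $Y$ in the completion of $\mathfrak n^-$ by height. The coordinates of $Y$ in a basis of root vectors are regular functions on $X_v\cap U^-B/B$. They vanish at $eB$, and their differentials there are the corresponding linear coordinates on $\mathfrak g/\mathfrak b$.

The coefficient of the extremal vector of weight $r\lambda$ in $uv_\lambda$ is a polynomial $P$ in finitely many of these coordinates. A monomial of degree $k$ in $P$ corresponds to positive roots with $\gamma_1+\dots+\gamma_k=\lambda-r\lambda$. Pairing with $h_r$ and using (9) gives $2d\le 2k$.

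So $P$ has no terms of degree less than $d$. By Lemma 4(2), its degree $d$ part satisfies $P_d(\xi_r)\ne0$.

If $r\not\le v$, then $r\lambda$ is not a weight of the Demazure module $V_v(\lambda)$, so $P$ vanishes on $X_v\cap U^-B/B$. Then $P_d$ vanishes on $C_v$, and $\xi_r\notin|C_v|$. This proves (7) and completes the proof of Theorem 2. ∎

Inequality (9) fails in general, already in finite type. In $D_4$ with central node $2$, the involution $r=s_2s_1s_3s_4s_2$ has $\langle\theta,h_r\rangle=3$ for the highest root $\theta$. This is why Section 4.1 needs a different argument.

### 4.3. Coadjoint orbits

Let $G$ be semisimple, and let $\Omega_r=B\cdot\xi_r\subset\mathfrak n^*$.

**Corollary 8.** *If $r,w$ are involutions and $\Omega_r\subseteq\overline{\Omega_w}$, then $r\le w$.*

*Proof.* We have $\xi_r\in\overline{\Omega_w}\subseteq|C_w|$. Apply Theorem 2. ∎

Ignatyev proved this implication in types A and C, and for basic involutions in the orthogonal types [I].

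## 5. Proof of Theorem 3

We use the conventions of [FKMO]. The variety $X_w$ is the closure of the $B$-orbit of the flag $V_i=\langle e_{w(1)},\dots,e_{w(i)}\rangle$. A position $(i,j)$ is a *pillar entry* of $w$ if
$$
w(i)\le j<w(i+1)\quad\text{and}\quad w^{-1}(j)\le i<w^{-1}(j+1).
$$

Represent flags near the standard flag by lower unitriangular matrices $g=(x_{ab})$, and write $g^{-1}=(y_{ab})$. For $a>b$, the initial form of $y_{ab}$ is $-x_{ab}$. In this chart,
$$
V_i\subseteq\mathbb C^j\iff x_{ab}=0\ \ (a>j,\ b\le i),
$$
$$
\mathbb C^j\subseteq V_i\iff y_{ab}=0\ \ (a>i,\ b\le j).
$$
These conditions are closed and $B$-stable. So each holds on all of $X_w$ as soon as it holds at the flag of $w$.

**Part (1).** Let $w=456312$ and $v=465213$. Both have length $11$.

* On $X_w$ we have $V_1\subset\mathbb C^4$, $V_2\subset\mathbb C^5$ and $\mathbb C^1\subset V_5$. Hence $x_{51}=x_{61}=x_{62}=y_{61}=0$.
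* On $X_v$ we have $V_1\subset\mathbb C^4$ and $\mathbb C^2\subset V_5$. Hence $x_{51}=x_{61}=y_{61}=y_{62}=0$.

On both varieties, the identity $(g^{-1}g)_{61}=0$ becomes
$$y_{62}x_{21}+y_{63}x_{31}+y_{64}x_{41}=0.$$
Taking initial forms, we see that both tangent cones are closed subschemes of
$$
Z=\{x_{51}=x_{61}=x_{62}=0,\quad x_{63}x_{31}+x_{64}x_{41}=0\}\subset\mathbb A^{15}.
$$
The scheme $Z$ is integral of dimension $11$, so $C_w=Z=C_v$.

The pillar entries of $w$ are at $(1,4)$, $(2,5)$ and $(5,1)$. Those of $v$ are at $(1,4)$ and $(5,2)$.

**Part (2).** Let $w=47658321$ and $v=48763215$. Both have length $21$.

On $X_w$ we have $V_1\subset\mathbb C^4$ and $V_4\subset\mathbb C^7$. On $X_v$ we have $V_1\subset\mathbb C^4\subset V_7$. So both tangent cones lie in the linear subspace
$$
x_{51}=x_{61}=x_{71}=x_{81}=x_{82}=x_{83}=x_{84}=0
$$
of $\mathbb A^{28}$. This subspace has dimension $21$, so both cones equal it. (The equality is also an instance of the partial transposition theorem of [FKMO].)

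In cycle notation,
$$w=(1\,4\,5\,8)(2\,7)(3\,6),\qquad v=(1\,4\,6\,2\,8\,5\,3\,7).$$
These permutations are not conjugate. ∎

## References

[BI] S. Bondar, M. Ignatev, *Tangent cones to Schubert varieties for Kac–Moody groups*, arXiv:2608.16493.

[BIS] M. Bochkarev, M. Ignatyev, A. Shevchenko, *Tangent cones to Schubert varieties in types $A_n$, $B_n$ and $C_n$*, arXiv:1310.3166.

[EI] D. Eliseev, M. Ignatyev, *Kostant–Kumar polynomials and tangent cones to Schubert varieties for involutions in $A_n$, $F_4$ and $G_2$*, arXiv:1210.5740.

[EP] D. Eliseev, A. Panov, *Tangent cones of Schubert varieties for $A_n$ of lower rank*, arXiv:1109.0399.

[FKMO] D. Fuchs, A. Kirillov, S. Morier-Genoud, V. Ovsienko, *On tangent cones of Schubert varieties*, arXiv:1606.07846.

[GK] W. Graham, V. Kreiman, *Equivariant K-theory and tangent spaces to Schubert varieties*, arXiv preprint, February 2020.

[I] M. Ignatyev, *On involutions in the Weyl group and B-orbit closures in the orthogonal case*, arXiv:1810.02703. For types A and C, see arXiv:1101.2189 and arXiv:1112.2624.

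[IS1] M. Ignatyev, A. Shevchenko, *On tangent cones to Schubert varieties in type $D_n$*, arXiv:1410.4025.

[IS2] M. Ignatyev, A. Shevchenko, *On tangent cones to Schubert varieties in type E*, arXiv:2007.04110.

[J] A. Joseph, *A preparation theorem for the prime spectrum of a semisimple Lie algebra*, J. Algebra 48 (1977).

[KL] D. Kazhdan, G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).

[Ko] B. Kostant, *The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group*, Mosc. Math. J. 12 (2012).

[Ku1] S. Kumar, *The nil Hecke ring and singularity of Schubert varieties*, Invent. Math. 123 (1996).

[Ku2] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.

[L] G. Lusztig, *Lifting involutions in a Weyl group to the torus normalizer*, Represent. Theory 22 (2018); arXiv:1709.08589.

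[R] R. W. Richardson, *Conjugacy classes of involutions in Coxeter groups*, Bull. Austral. Math. Soc. 26 (1982).
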